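\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ab}{\mathrm{Abs}\,}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\uu}{u\!\cdot\!u}
\newcommand{\K}{\widetilde K}

\begin{document}
\begin{center}
{\large\bf Penguin Counterterms in the $K^\pm\to3\pi$ CP Violating\\
Asymmetries and their Relation to $\varepsilon_K'/\varepsilon_K$}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The next-to-leading order chiral predictions for CP violation in
$K^\pm\to3\pi$ assume that the order $p^4$ weak counterterms share the phase of
$G_8$. We remove this assumption. Three combinations of octet counterterms
matter, one of which had been left out. We express them through strong couplings
at leading order in $1/N_c$ and estimate their values. The slope asymmetry
$\Delta g_C$ is most sensitive to a combination that is scale independent and
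governed by $\rho$ exchange. Using the measured $\varepsilon_K'$ and the lattice
$\im A_2$ we find $\Delta g_C=-(1.6\pm0.5)\cdot10^{-5}$, compared with the
previous $-(2.4\pm1.2)\cdot10^{-5}$. We also obtain
$\Delta g_N=(0.1\pm0.5)\cdot10^{-5}$ and rate asymmetries of at most about
$10^{-6}$.
\end{abstract}

\section{Introduction and Motivation}

The size of direct CP violation in $K\to\pi\pi$ is known from NA48 and KTeV
\cite{PDG},
\begin{equation}
\re(\varepsilon_K'/\varepsilon_K)=(1.66\pm0.23)\cdot10^{-3},
\label{exp}
\end{equation}
and both isospin amplitudes have now been computed on the lattice \cite{RBC}.
A second probe is the charge asymmetry $\Delta g=(g^+-g^-)/(g^++g^-)$ of the
linear Dalitz slope in $K^\pm\to\pi^\pm\pi^\pm\pi^\mp$ (label $C$) and
$K^\pm\to\pi^0\pi^0\pi^\pm$ (label $N$). The rate asymmetries $\Delta\Gamma$ are
defined in the same way. NA48/2 found $\Delta g_C=(-1.5\pm2.2)\cdot10^{-4}$ and
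$\Delta g_N=(1.8\pm1.8)\cdot10^{-4}$ \cite{NA482}.

The Standard Model (SM) reference is still the next-to-leading order (NLO)
calculation in Chiral Perturbation Theory (CHPT) by G\'amiz, Prades and Scimemi
\cite{GPS03,PGS05}, which gave $\Delta g_C=-(2.4\pm1.2)\cdot10^{-5}$. The
imaginary parts of the counterterms $\K_i$ were unknown, and these authors
postulated
\begin{equation}
\im\K_i/\re\K_i\simeq\im G_8/\re G_8 .
\label{ansatz}
\end{equation}
No symmetry enforces this relation, since the real parts come from
current--current operators and the imaginary parts mostly from the penguin $Q_6$.

Factorization gives the four-derivative couplings of the current--current
operators \cite{fact}. For $Q_6$ it gives the lowest order coupling \cite{CFG},
and it has been worked out for the order $p^4$ couplings that enter $K\to\pi\pi$
\cite{PPS,CGPR}. Ref.~\cite{GPS03} pointed out that an extension to $K\to3\pi$
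would need strong couplings of order $p^6$, but did not carry it out. Factorized
penguins have been used for $K\to3\pi$ within Nambu--Jona-Lasinio and linear
sigma models \cite{models}. The recent dispersive analysis \cite{BDKM} treats
the CP conserving amplitudes.

Here we obtain the missing couplings and use them to predict all four
asymmetries. The main analytic result is (\ref{kQ6}), which is exact at leading
order in $1/N_c$. The numerical values of the strong couplings in it require
hadronic models, and our theoretical errors are estimates.

\section{Technique}

We use the isospin limit and the conventions of \cite{BDP}. The kaon and pion
masses are $M$ and $m$, $F\equiv F_0$, $s_i=(p_K-p_i)^2$, and pion 3 is the odd
one. With $\Delta=u\lambda_{32}u^\dagger$ and $\uu=u_\mu u^\mu$, the octet
Lagrangian is $CF^4G_8[\tr{\Delta\,\uu}+F^{-2}\sum_iN_iO_i]$, where
\begin{align*}
O_1&=\tr{\Delta(\uu)^2},&O_2&=\tr{\Delta u_\mu\,\uu\,u^\mu},&
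O_3&=\tr{\Delta u_\mu u_\nu}\tr{u^\mu u^\nu},\\
O_4&=\tr{\Delta u_\mu}\tr{u^\mu\,\uu},&O_5&=\tr{\Delta\{\chi_+,\uu\}},&
O_6&=\tr{\Delta u_\mu}\tr{u^\mu\chi_+},\\
O_7&=\tr{\Delta\chi_+}\tr{\uu},&O_8&=\tr{\Delta\,\uu}\tr{\chi_+},&
O_9&=\tr{\Delta[\chi_-,\uu]},\\
O_{10}&=\tr{\Delta\chi_+^2},&O_{11}&=\tr{\Delta\chi_+}\tr{\chi_+},&
O_{12}&=\tr{\Delta\chi_-^2}.
\end{align*}

\subsection{The counterterms that matter}

It was shown in \cite{BDP} that the $N_i$ enter $K\to2\pi$ and $K\to3\pi$ only
through
\begin{gather*}
\K_1=G_8(N_5-2N_7+2N_8+N_9),\quad \K_2=G_8(N_1+N_2),\quad \K_3=G_8N_3,\\
\K_8=G_8(2N_5+4N_7+N_8-2N_{10}-4N_{11}-2N_{12}),\quad
\K_9=G_8(N_5+N_8+N_9).
\end{gather*}
Five independent operators therefore determine the full dependence. We normalize
the $K^+\to\pi^0\pi^0\pi^+$ amplitude so that $\tr{\Delta\,\uu}$ gives $s_3-m^2$.
The other charged mode follows by isospin.

The operators $O_1$ and $O_3$ are contact terms. The operators $O_7$, $O_8$ and
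$O_{11}$ factorize at tree level into the matrix elements
\begin{align*}
F^2\langle\pi^0\pi^0|\tr{\chi_+}|0\rangle&=-4m^2,&
F^2\langle\pi^0\pi^0|\tr{\uu}|0\rangle&=-2(s_3-2m^2),\\
F^2\langle\pi^+|\tr{\Delta\chi_+}|K^+\rangle&=-2M^2,&
F^2\langle\pi^+|\tr{\Delta\,\uu}|K^+\rangle&=M^2+m^2-s_3,
\end{align*}
together with $\langle0|\tr{\chi_+}|0\rangle=2(2M^2+m^2)$. Our normalization adds
an overall minus sign. Writing $f(s)=(s-2m^2)(M^2+m^2-s)$, one finds
\begin{center}
\begin{tabular}{l|l|l}
 &$K^+\to\pi^0\pi^0\pi^+$&$K\to\pi\pi$, relative to $\tr{\Delta\,\uu}$\\\hline
$O_1$&$f(s_3)$&0\\
$O_3$&$f(s_1)+f(s_2)$&0\\
$O_7$&$-4M^2(s_3-2m^2)$&$-4(M^2-2m^2)$\\
$O_8$&$2(2M^2+m^2)(s_3-m^2)$&$2(2M^2+m^2)$\\
 &$\quad+\,4m^2(M^2+m^2-s_3)$&\\
$O_{11}$&$-8m^2M^2$&$-8m^2$
\end{tabular}
\end{center}
Thus the counterterms shift $G_8$ in $K\to\pi\pi$ by $r/F^2$, with
$r=2(M^2\K_1+m^2\K_8)$. To $K\to3\pi$ they add $1/F^2$ times
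\begin{multline}
r\,(s_3-m^2)+\K_2f(s_3)+\K_3\,[f(s_1)+f(s_2)]\\
+2m^2M^2(\K_1+\K_8-\K_9)-2m^2(\K_8+\K_9)(s_3-m^2).
\label{ct}
\end{multline}
The first term is absorbed when the amplitude is normalized to $K\to\pi\pi$. The
last one only rescales the tree amplitude by an amount of order $m^2$. We drop
it, as its coefficient in (\ref{gc}) below would be only $-0.07$. This leaves
\begin{equation}
k_0=\frac{\im(\K_1+\K_8-\K_9)}{\im G_8},\qquad
k_2=\frac{\im\K_2}{\im G_8},\qquad k_3=\frac{\im\K_3}{\im G_8}.
\end{equation}
The combination $k_0$ was set to zero in \cite{GPS03,PGS05}. Its factor $m^2$
gives no numerical suppression: $2m^2M^2=0.0095\ \mathrm{GeV}^4$, while
$f=0.0100\ \mathrm{GeV}^4$ at the centre of the Dalitz plot.

\subsection{The QCD penguin at large $N_c$}

At large $N_c$ the operator $Q_6=-8\sum_q(\bar s_Lq_R)(\bar q_Rd_L)$ is a product
of two densities, each evaluated at tree level in the strong theory. We keep the
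$\eta'$ in that theory, so that all terms are single traces. The $\eta'$ cannot
be exchanged in tree-level $K^+\to3\pi$, so $\tr{u_\mu}$ and $\tr{\chi_-}$ can be
dropped afterwards.

Write the variation of the strong action as
$\tr{\delta\chi_+\Sigma+\delta\chi_-\Pi}$. The two densities are then
proportional to $u^\dagger(\Sigma+\Pi)u^\dagger$ and $u(\Sigma-\Pi)u$, and
\begin{equation}
Q_6\propto\tr{\Delta\,(\Sigma^2-\Pi^2+[\Pi,\Sigma])}.
\label{Q6}
\end{equation}
The contact coupling $H_2$ adds to $Q_6$ only a quark bilinear, which is a total
derivative. We may therefore choose $H_2=-2L_8$. Define
\[
X=u_\mu u_\nu u^\mu u^\nu,\quad Y=u_\mu\,\uu\,u^\mu,\quad Z=(\uu)^2,\quad
h_{\mu\nu}=\nabla_\mu u_\nu+\nabla_\nu u_\mu .
\]
The Lagrangians of order $p^2$, $p^4$ and $p^6$, the last in the basis of
\cite{BCE}, give $\Pi=2L_8\chi_-+O(p^4)$ and
\begin{align}
\Sigma={}&\tfrac14F^2+L_5\,\uu+C_5Z+C_8Y+C_{10}X+C_{12}h_{\mu\nu}h^{\mu\nu}
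+C_{14}\{\chi_+,\uu\}\nonumber\\
&+2C_{17}u_\mu\chi_+u^\mu+3C_{19}\chi_+^2+C_{31}\chi_-^2
-iC_{34}\nabla_\mu\{\chi_-,u^\mu\}.
\label{Sigma}
\end{align}
The order $p^4$ part of $\Pi$ is not needed, because the leading term of $\Sigma$
commutes with it.

It remains to reduce (\ref{Q6}) to the basis $O_i$. Apply the Cayley--Hamilton
identity to the triples $(\uu,u_\mu,u^\mu)$, $(u_\mu,u^\mu,u_\nu)$ and
$(\chi_+,u_\mu,u^\mu)$. This gives, in turn,
\begin{align*}
3\tr{\Delta\,\uu}\tr{\uu}&=4O_1+2O_2-2O_4,\\
\tr{\Delta X}&=-O_1-O_2+O_3+O_4+\tfrac12\tr{\Delta\,\uu}\tr{\uu}\\
&=-\tfrac13O_1-\tfrac23O_2+O_3+\tfrac23O_4,\\
\tr{\Delta u_\mu\chi_+u^\mu}&=-O_5+O_6+\tfrac12O_7+O_8 .
\end{align*}
For the terms with covariant derivatives we use
$\nabla_\mu\Delta=-\frac i2[u_\mu,\Delta]$ and the equation of motion
$E\equiv\nabla^\mu u_\mu=\frac i2\chi_-$. They imply
\begin{align*}
\nabla^2\Delta&=-\tfrac14[u_\mu,[u^\mu,\Delta]]-\tfrac i2[E,\Delta],\\
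\nabla^2u_\nu&=\nabla_\nu E+\tfrac14[[u_\mu,u_\nu],u^\mu].
\end{align*}
Now insert
$h_{\mu\nu}h^{\mu\nu}=2\nabla^2(\uu)-2\{u^\nu,\nabla^2u_\nu\}$ and integrate by
parts. The first term gives $O_2-O_1+i\tr{\Delta[E,\uu]}$. The second gives
$O_1+O_2-2\tr{\Delta X}-i\tr{\Delta[E,\uu]}+4\tr{\Delta E^2}$. One more partial
integration handles the $C_{34}$ term, and we obtain
\[
\tr{\Delta h_{\mu\nu}h^{\mu\nu}}=2O_2-2\tr{\Delta X}-O_{12},\qquad
-i\tr{\Delta\nabla_\mu\{\chi_-,u^\mu\}}=\tfrac12O_9 .
\]
The lowest order term of (\ref{Q6}) is $\frac12F^2L_5\tr{\Delta\,\uu}$. Dividing
by its coefficient, and writing $\varrho=F^2/L_5$, we find
\begin{align}
N_1&=2L_5+\varrho\,C_5-\tfrac13N_3,&
N_2&=\varrho\,(C_8+2C_{12})-\tfrac23N_3,\nonumber\\
N_3&=\varrho\,(C_{10}-2C_{12}),&N_4&=\tfrac23N_3 .
\end{align}
The remaining couplings, whose large $N_c$ matching was first done in
\cite{PPS}, are
\begin{gather*}
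N_5=\varrho(C_{14}-2C_{17}),\quad N_6=2N_7=N_8=2\varrho C_{17},\quad
N_9=4L_8+\tfrac12\varrho C_{34},\\
N_{10}=3\varrho C_{19},\quad N_{11}=0,\quad
N_{12}=\varrho(C_{31}-C_{12})-8L_8^2/L_5 .
\end{gather*}
The three combinations we need are therefore
\begin{equation}
\boxed{\begin{aligned}
k_3&=\varrho\,(C_{10}-2C_{12}),\\
k_2&=2L_5+\varrho\,(C_5+C_8-C_{10}+4C_{12}),\\
k_0&=16L_8^2/L_5+2\varrho\,(C_{12}+C_{14}+C_{17}-3C_{19}-C_{31}).
\end{aligned}}
\label{kQ6}
\end{equation}
The Wilson coefficient and the quark condensate cancel in these ratios.
Moreover, $N_3$ is not renormalized at one loop \cite{BDP}, so $k_3$ has no
matching-scale ambiguity. We match $k_0$ and $k_2$ at $M_\rho$.

\subsection{Numerical values}

For the strong couplings we take the set of \cite{BDP},
\[
10^3\,(L_1,L_2,L_3,L_5,L_8)=(0.38,\ 1.59,\ -2.91,\ 1.46,\ 1.0),
\]
and $L_9=6.9\cdot10^{-3}$. We first saturate the $C_i$ with the lightest
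resonances.

\paragraph{Spin zero.}
With the couplings of \cite{EGPR}, pseudoscalar exchange affects only $\Pi$.
Scalar exchange adds $-c_m\nabla^2(c_d\,\uu+c_m\chi_+)/M_S^4$ to $\Sigma$ at
order $p^4$. Moving $\nabla^2$ onto $\Delta$ produces the combinations
$O_1-O_2$, $O_9$, $O_5-2\tr{\Delta u_\mu\chi_+u^\mu}$ and $O_{10}-O_{12}$. Each
of them cancels in all three $k_i$. Quark mass corrections to the scalar masses
and vertices are poorly known, but their only four-derivative terms are
$\tr{\chi_+Y}$ and $\tr{\chi_+Z}$. They can change $k_0$ and $k_2$, but not
$k_3$.

\paragraph{Spin one.}
Vector exchange gives $(G_V^2/4M_V^2)\tr{X-Z}$ at order $p^4$. The $\chi_+$
corrections to the vector mass and vertex, listed in \cite{KM}, generate
$\tr{\chi_+(X-Y)}$ and $\tr{\chi_+(X-Z)}$. Hence $C_{12}=0$ and
$C_5+C_8=-C_{10}$. For equal quark masses $\chi_+=2m^2+\dots$, so $2m^2C_{10}$
is simply the shift of $G_V^2/4M_V^2$ caused by $\chi_+$.

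The physical coupling is also shifted by $\chi_-$, and this part must be removed.
Let the $\rho\pi\pi$ vertex vary as $1+\kappa q^2$ when one pion is replaced by
the pseudoscalar density with virtuality $q^2$. The source $p$ of this density
and the pion field $\phi$ enter $\chi_-$ in the combination $2B_0p-m^2\phi/F$.
The same operator therefore multiplies the on-shell vertex by $1+\kappa m^2$ for
each pion.

Let $\partial$ denote $d/dm^2$ at equal quark masses. Using
$G_V=g_\rho F_\pi^2/M_\rho$ and $\partial\ln F_\pi^2=8L_5/F^2$, we get
\begin{equation}
k_3=\frac{g_\rho^2F_\pi^4}{M_\rho^4}
\left[2+\frac{\partial\ln g_\rho^2-2\,\partial\ln M_\rho^2-4\kappa}
{\partial\ln F_\pi^2}\right],
\label{k3}
\end{equation}
together with $k_2=2L_5-2k_3$ and $k_0=16L_8^2/L_5$.

The $\rho$ width gives $g_\rho^2=35.7$, so the prefactor is $0.0072$. To first
order in the quark masses each quark line contributes additively. The derivative
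of a logarithm is then the sum of its changes when one line at a time is made
strange, divided by $2(M^2-m^2)$. The ratios $F_K/F_\pi=1.193$ and
$M_{K^*}/M_\rho=1.155$ give $\partial\ln F_\pi^2=1.56\ \mathrm{GeV}^{-2}$ and
$\partial\ln M_\rho^2=1.27\ \mathrm{GeV}^{-2}$. The $K^*$ width gives a change
of $0.10$ in $\ln g_\rho^2$ for each of the two valence lines. For the third line
we take $0\pm0.2$, in accord with the $\rho K\bar K$ coupling of \cite{KM}. Thus
$\partial\ln g_\rho^2=(0.44\pm0.45)\ \mathrm{GeV}^{-2}$.

We estimate $\kappa$ by taking off shell the Adler--Weisberger and
superconvergence sum rules of \cite{GH}. Let $T(s,t)=(s+t)/F^2+\dots$ be the
flavour-ordered $\pi\pi$ amplitude in the chiral limit, with one leg off shell
and $s+t+u=q^2$. The soft pion theorems give $T(0,0)=0$ and
$T(q^2,0)=q^2F_S(q^2)/F^2$, where $F_S=1+4L_5q^2/F^2+\dots$ is the scalar form
factor. Regge behaviour allows one subtraction at $t=0$ and none at $u=0$. Write
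the forward residue of a resonance of spin $J$ as $x_R(q^2)M_R^4/F^2$. The two
dispersion relations then read
\[
\sum_R\frac{x_R(q^2)}{1-q^2/M_R^2}=F_S(q^2),\qquad
\sum_R(-1)^Jx_R(q^2)\,\frac{2M_R^2-q^2}{1-q^2/M_R^2}=q^2F_S(q^2).
\]
We keep one vector, with residue $x_V(1+\kappa q^2)(1-q^2/M_V^2)$, and one
scalar, with residue $x_S(1+\kappa_Sq^2)$. At order $q^0$ the sum rules give
$x_V+x_S=1$ and $x_VM_V^2=x_SM_S^2$. At order $q^2$ the second gives
$\kappa_S=\kappa$, and the first then gives $\kappa+x_S/M_S^2=4L_5/F^2$. The
scalar part of the $\pi\pi$ amplitude is $x_S/M_S^2=4(2L_1+2L_2+L_3)/F^2$, so
\begin{equation}
\kappa=\frac{4}{F^2}\,(L_5-2L_1-2L_2-L_3)\simeq0.2\ \mathrm{GeV}^{-2}.
\end{equation}
We assign an error of $0.4\ \mathrm{GeV}^{-2}$. This reaches the $\pi(1300)$
dominance value $1/M_{\pi'}^2=0.6\ \mathrm{GeV}^{-2}$ on one side. On the other
it reaches the value $2\sqrt2f_\chi/(G_VM_V)\simeq-0.2\ \mathrm{GeV}^{-2}$ used
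in \cite{KM}. Resonance saturation thus yields
\[
k_3=0.001\pm0.008,\qquad k_2\simeq0.001,\qquad k_0\simeq0.011 .
\]

\paragraph{An independent evaluation.}
The Schwinger--Dyson calculation of \cite{JWCW} has no resonance input. It uses
$F=87$ MeV and finds $L_5=1.26\cdot10^{-3}$ and
\[
(C_5,C_8,C_{10},C_{12})=(-1.28,\ 2.10,\ -0.65,\ -0.34)\cdot10^{-3}\
\mathrm{GeV}^{-2}.
\]
Inserted in (\ref{kQ6}), these values give $k_3=0.000$ and $k_2=0.003$, in
agreement with the above.

\paragraph{Non-factorizable corrections.}
Their size can be gauged with the real parts. The same reduction, applied to a
product of two left-handed currents, gives the known result \cite{fact}
\[
k_0=8L_5,\qquad k_2=16(2L_1+L_3)+8L_9,\qquad k_3=16L_2-4L_9 ,
\]
where the $k_i$ now stand for the corresponding ratios of real parts.
Numerically $k_2=0.021$ and $k_3=-0.002$. The direct fit to data in \cite{BDP}
gives $0.052\pm0.003$ and $0.004\pm0.002$. We add the differences, $0.03$ and
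$0.006$, to our errors and give $k_0$ an error of 100\%:
\begin{equation}
k_0=0.011\pm0.011,\qquad k_2=0.002\pm0.030,\qquad k_3=0.001\pm0.010 .
\label{kval}
\end{equation}
The subleading penguin $Q_4$ has the current--current structure. A 30\% admixture
of it in $\im G_8$ would change (\ref{gc}) below by only $0.002$.

\section{$K\to3\pi$ CP Violating Asymmetries}

Write the $K^\pm$ amplitudes as $R\pm iJ$, where $R$ contains the real parts of
the weak couplings and $J$ the imaginary parts. Let $s_0=M^2/3+m^2$,
$y_i=(s_i-s_0)/m^2$, $y=y_3$ and $x=y_2-y_1$. To first order in $J$,
$|A^\pm|^2=|R|^2[1\mp2\,\im(J/R)]$, and so
\begin{equation}
\Delta g=-\frac2g\,\frac{\partial}{\partial y}\,\im\frac JR\,\bigg|_{x=y=0}.
\label{dg}
\end{equation}
With $P_\pm=y^2\pm x^2/3$, we expand the dispersive parts of $R$ as
\begin{align}
N&=a-(b-c)\,y+z\,P_++(w+d)\,P_-,\nonumber\\
C&=2a+(b+c)\,y+2z\,P_+-(w-d)\,P_- .
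\end{align}
Those of $J$ have coefficients $a_J,\dots,d_J$. All coefficients are given in
units of $10^{-8}$. The fit to data in \cite{DKN} corresponds to
\[
(a,b,c,z,w,d)=(96.5,\ -25.21,\ 4.815,\ -0.16,\ -1.10,\ -0.07).
\]

The absorptive parts follow from two-pion unitarity, as in \cite{IMP,GPS03}. We
leave out the subdominant three-pion cuts \cite{GPS06}. Let $N_i(y)$ and $C_i(y)$
denote the angular averages with pion $i$ as spectator at $s_i=s=s_0+m^2y$. With
\[
q(y)=\frac{(1-4m^2/s)\,[s-(M+m)^2]\,[s-(M-m)^2]}{9m^4},
\]
these averages are
\begin{align*}
N_3&=a-(b-c)y+z(y^2+q)+(w+d)(y^2-q),\\
N_1&=a+\tfrac12(b-c)y+z(y^2+q)-\tfrac12(w+d)(y^2-q),\\
C_3&=2a+(b+c)y+2z(y^2+q)-(w-d)(y^2-q),\\
C_1&=2a-\tfrac12(b+c)y+2z(y^2+q)+\tfrac12(w-d)(y^2-q).
\end{align*}
Define $\varphi_I=\sqrt{1-4m^2/s}\;\re t_I$, where $t_I$ is the lowest $\pi\pi$
partial wave of isospin $I$, and $\varphi=\varphi_0-\varphi_2$. Then
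\begin{align*}
\ab N={}&\big[\tfrac13(\varphi_0+2\varphi_2)N_3+\tfrac23\varphi\,C_1\big](y_3)
+\sum_{i=1,2}[\varphi_2N_1](y_i)-(b-c)P,\\
\ab C={}&[\varphi_2C_3](y_3)
+\sum_{i=1,2}\big[\tfrac13(2\varphi_0+\varphi_2)C_1
+\tfrac13\varphi\,N_3\big](y_i)+(b+c)P .
\end{align*}
The P wave is $P=\frac32\varphi_1y$, up to terms of second order in $x$ and $y$.
Expanding about the centre, with primes denoting $d/dy$ at $y=0$, gives
\begin{align}
\ab a&=\tfrac13(5\varphi_0+4\varphi_2)(a+qz)-\tfrac23\varphi\,q\,w,\nonumber\\
\ab b&=(\tfrac23\varphi_0+\tfrac56\varphi_2+\tfrac32\varphi_1)\,b
-\tfrac53[\varphi\,(a+qz)]'
+[(\tfrac23\varphi_0+\tfrac56\varphi_2)\,q]'\,w,\nonumber\\
\ab c&=\tfrac32(\varphi_1+\varphi_2)\,c-\tfrac32(\varphi_2q)'\,d .
\label{abs}
\end{align}
Put $B=b+c$ for $\Delta g_C$ and $B=b-c$ for $\Delta g_N$. To first order in the
strong phases, (\ref{dg}) becomes
\begin{equation}
\Delta g=-\frac aB\;\frac{d}{d\epsilon}
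\left[\frac{a\,\ab B-B\,\ab a}{a^2}\right]_{R+\epsilon J,\ \epsilon=0}.
\label{var}
\end{equation}

In the rates, elastic rescattering cancels upon integration and only charge
exchange survives. With a bar for the Dalitz plot average, whose weight in $y$ is
$\sqrt q$,
\begin{equation}
\Delta\Gamma_C=-\frac43\;
\frac{\overline{\varphi\,(C_1N_3^J-C_1^JN_3)}}{\overline{C^2}},\qquad
\Gamma_N\Delta\Gamma_N=-\Gamma_C\Delta\Gamma_C .
\label{rate}
\end{equation}

We take $m=139.57$ MeV, $M=493.68$ MeV and the threshold parameters of
\cite{CGL}. With $p^2=s/4m^2-1$, they give
\begin{gather*}
\re t_0=0.220+0.276\,p^2,\qquad \re t_2=-0.0444-0.0803\,p^2,\\
\re t_1=p^2\,(0.0379+0.0057\,p^2).
\end{gather*}
At the centre $(\varphi_0,\varphi_1,\varphi_2)=(0.1431,\,0.0055,\,-0.0323)$,
$(\varphi_0',\varphi_2')=(0.0801,\,-0.0202)$, $q=0.491$ and $q'=-0.095$. In
(\ref{rate}) the quadratic coefficients are negligible. There one needs
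$\overline\varphi=0.172$, $\overline{\varphi y}=0.227\,\overline\varphi$,
$\overline{\varphi y^2}=0.373\,\overline\varphi$ and $\overline{C^2}=4.0\,a^2$.
The result, valid for any source of CP violation, is
\begin{align}
a\,\Delta g_C&=-0.0918a_J-0.564b_J-1.117c_J-0.161z_J-0.003w_J+0.049d_J,
\nonumber\\
a\,\Delta g_N&=-0.1383a_J-0.383b_J+0.759c_J-0.079z_J-0.021w_J-0.033d_J,
\nonumber\\
a\,\Delta\Gamma_C&=0.0067a_J+0.0184b_J-0.038c_J .
\label{master}
\end{align}
All three vanish for $J\propto R$, as they must. As a further check, we evaluate
(\ref{var}) with the tree-level amplitudes of \cite{GPS03} and tree-level phases.
The coefficients of $10^{-2}\,\im G_8$ come out as $1.18$ in $\Delta g_C$ and
$-0.50$ in $\Delta g_N$, against $1.16$ and $-0.52$ in that work.

We now insert the octet amplitude. Let $\theta_8$ be the weak phase that the
$(8_L,1_R)$ operators give to $A_0$. The one-loop amplitude with $\K_i=0$,
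normalized to $A_0$, is given in Table 5 of \cite{BDP}. The counterterms
(\ref{ct}) come with the factor
$|C|G_8F^2/(F_\pi^3F_K)=5.06\cdot10^{-4}\ \mathrm{GeV}^{-4}$, for $G_8=5.47$. At
NLO, then, $c_J=d_J=0$ and
\begin{align}
a_J/\theta_8&=59.4+508\,(k_2+2k_3)+481\,k_0,&
z_J/\theta_8&=0.26-9.6\,(k_2+2k_3),\nonumber\\
b_J/\theta_8&=-21.9-99.3\,(k_2-k_3),&
w_J/\theta_8&=-0.46-9.6\,(k_2-k_3).
\label{J8}
\end{align}
To test this normalization we insert the real counterterms that \cite{BDP} fitted
to the Dalitz coefficients, $k_2=0.0547$ and $k_3=0.003$. We get $90.2$, $-27.0$
and $-0.96$ for the $\Delta I=1/2$ parts of $a$, $b$ and $w$. That work quotes
$93.2$, $-27.1$ and $-0.98$.

Combining (\ref{master}) and (\ref{J8}), the octet contributions are
\begin{align}
\Delta g_C/\theta_8&=0.071-0.46\,k_0+0.11\,k_2-1.52\,k_3=0.065\pm0.023,
\label{gc}\\
\Delta g_N/\theta_8&=0.002-0.69\,k_0-0.32\,k_2-1.84\,k_3=-0.008\pm0.026,
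\label{gn}\\
\Delta\Gamma_C/\theta_8&=0.000+0.033\,k_0+0.016\,k_2+0.089\,k_3=0.0004\pm0.0013 .
\label{gam}
\end{align}
The errors combine (\ref{kval}) in quadrature with three further uncertainties.
We allow 10\% on each of $a_J$ and $b_J$ for higher chiral orders, which is about
half of the one-loop correction. We allow 10\% on the strong phases. For isospin
breaking we take $c_J=\pm0.5\,\theta_8$. In (\ref{gc}) the counterterms and these
three sources each contribute $0.016$.

Equation (\ref{gc}) shows why $\Delta g_C$ can be predicted. The coupling $k_2$
is scale dependent and sensitive to the scalars, but it almost drops out. The
largest coefficient multiplies $k_3$, which has neither defect.

In our notation the formula of \cite{PGS05} reads $0.048+0.29\,k_2-1.23\,k_3$.
Both expressions have NLO accuracy, but we keep the measured phases and CP-even
amplitudes unexpanded in every term. With tree-level phases our first coefficient
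would be $0.049$.

\section{$K\to3\pi$ CP Violating Asymmetries vs $\varepsilon_K'$}

Let $\theta_I=\im A_I/\re A_I$. The electroweak penguins give
$\theta_2=\theta_{27}+\theta_E$. The first term comes from $Q_{9,10}$, whose
$\Delta I=3/2$ parts are proportional to that of $Q_{1,2}$. With the Wilson
coefficients of \cite{BGJJ},
\[
\theta_{27}=\frac32\,\frac{y_9+y_{10}}{z_1+z_2}\,\im\tau\simeq0.9\cdot10^{-5}.
\]
Its contribution to $J$ is $\theta_{27}$ times the measured $\Delta I=3/2$
amplitude, which by \cite{DKN} is $(3.73,\,1.25,\,4.815,\,-0.05,\,0.10,\,-0.07)$.

The term $\theta_E$ comes from $Q_{7,8}$. Its effect is small, so we use the
lowest order amplitudes \cite{GPS03,PPS} with an error of 50\%:
\[
a_J=-\theta_E\,\frac{|A(K^+\to\pi^+\pi^0)|}{F_\pi}=-19.6\,\theta_E,\qquad
c_J=-b_J=\frac{3m^2a_J}{4(M^2-m^2)} .
\]
At the same order $\theta_0=\theta_8+\sqrt2\,\omega\,\theta_E$, where
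$\omega=\re A_2/\re A_0=0.0445$. Equation (\ref{master}) then gives
\begin{align}
\Delta g_C&=(0.065\pm0.023)\,\theta_8+0.026\,\theta_E-0.067\,\theta_{27},
\nonumber\\
\Delta g_N&=(-0.008\pm0.026)\,\theta_8+0.013\,\theta_E+0.028\,\theta_{27},
\nonumber\\
10^3\Delta\Gamma_C&=(0.4\pm1.3)\,\theta_8-0.6\,\theta_E-1.4\,\theta_{27}.
\end{align}

The phase $\theta_0$ can be traded for $\varepsilon_K'$ through
\[
\re\frac{\varepsilon_K'}{\varepsilon_K}=\frac{\omega}{\sqrt2\,|\varepsilon_K|}
\left[\theta_2-(1-\hat\Omega)\,\theta_0\right],
\]
where $\hat\Omega=0.17\pm0.09$ accounts for isospin breaking \cite{CGPR}. With
central coefficients, this yields the direct relation
\begin{equation}
\Delta g_C=-5.5\cdot10^{-3}\,\re\frac{\varepsilon_K'}{\varepsilon_K}
+0.10\,\theta_2-0.09\,\theta_{27}.
\label{rel}
\end{equation}
The lattice value $\im A_2=-(8.34\pm1.03)\cdot10^{-13}$ GeV \cite{RBC} and the
measured $\re A_2=1.479\cdot10^{-8}$ GeV give
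$\theta_2=-(5.6\pm0.7)\cdot10^{-5}$. With (\ref{exp}) we then have
$\theta_0=-(2.09\pm0.31)\cdot10^{-4}$ and $\theta_8=-2.05\cdot10^{-4}$. Our
predictions are
\begin{equation}
\boxed{\begin{aligned}
\Delta g_C&=-(1.6\pm0.5)\cdot10^{-5},&\quad
\Delta\Gamma_C&=(-0.6\pm2.6)\cdot10^{-7},\\
\Delta g_N&=(0.1\pm0.5)\cdot10^{-5},&
\Delta\Gamma_N&=(2\pm8)\cdot10^{-7}.
\end{aligned}}
\end{equation}
In units of $10^{-5}$, the error of $\Delta g_C$ consists of $0.47$ from
(\ref{gc}), $0.21$ from the weak phases and $0.09$ from the electroweak penguin
amplitude.

One can also avoid the measured $\varepsilon_K'$ altogether. The lattice result
$\im A_0=-(6.98\pm1.57)\cdot10^{-11}$ GeV \cite{RBC} corresponds to
$\theta_0=-(2.10\pm0.47)\cdot10^{-4}$. It gives
$\Delta g_C=-(1.6\pm0.6)\cdot10^{-5}$.

\section{Conclusions}

The CP-odd octet counterterms of $K^\pm\to3\pi$ reduce to three numbers, which
at large $N_c$ are given by (\ref{kQ6}). Two unrelated evaluations of the strong
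couplings find $k_2$ and $k_3$ close to zero. This does not support the
assumption (\ref{ansatz}), which requires $k_2\simeq0.05$.

That assumption turns out to be nearly harmless for $\Delta g_C$, where it would
give $0.071$ in (\ref{gc}). The error of $\Delta g_C$ is now less than half of
the previous one. Most of this numerical gain comes from the better knowledge of
$\theta_8$. The counterterm calculation is what allows that knowledge to be used
without (\ref{ansatz}), and it puts the counterterm uncertainty into the error.

The other three asymmetries were dominated by the unknown counterterms in
\cite{GPS03}. We find that all three are small, although we cannot fix their
signs. A measurement of $|\Delta g_C|$ above about $3\cdot10^{-5}$, or of a
clearly positive value, would be hard to accommodate in the SM.

We have not calculated the $1/N_c$ corrections, and have only estimated them from
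the real parts. The largest single uncertainty is that of $k_3$. Within
(\ref{k3}) it is dominated by the slope $\kappa$, a strong interaction quantity
that can be computed on the lattice without four-quark operators.

\end{document}
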